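\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{\bf An Elementary Proof of a Phase Transition\\ in Nonlinear Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rebeschini and van Handel discovered an infinite-dimensional hidden Markov
model with i.i.d.\ dynamics whose filter is stable when the observation noise
is strong, and unstable when it is weak. Their proof analyzes the conditional
distribution as a spin glass. The purpose of this note is to give a short
proof in which the conditional distribution is never computed. At low noise we
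resample the signal and use only that the new sample has the same law as the
old one. At high noise we erase observations and use only that conditional
expectation minimizes the mean square error. Both arguments are carried out
directly in infinite volume.

\medskip\noindent
{\footnotesize\textbf{Keywords:} filter stability; phase transitions;
resampling; percolation.}
\end{abstract}

\section{Introduction}

Suppose that a Markov chain $(X_k)_{k\ge0}$ can be seen only through noisy
observations $(Y_k)_{k\ge1}$. What the observer knows at time $k$ is described
by the nonlinear filter
$$
	\PP[X_k\in\,\cdot\,|Y_1,\ldots,Y_k].
$$
The filter is called stable if, in the long run, it makes no difference
whether the observer is also told $X_0$. When the chain forgets its initial
state in total variation and the observations have a positive density, the
filter is always stable \cite{vH09}. An example that goes back to Blackwell
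\cite{Bla57} shows that this can fail for noiseless observations. Rebeschini
and van Handel \cite{RvH15} found that in infinite dimension it can fail even
when each coordinate of the observations is noisy. In their model, stability
holds above one positive noise level and fails below another.

The proof in \cite{RvH15} identifies the conditional distribution with a
random bond Ising model. At low noise, a Doeblin estimate reduces the problem
to a finite box, where a Peierls bound for the Gibbs measure is combined with
a second union bound over the disorder. At high noise, the local
specifications of two regular conditional distributions are computed and
inserted into the Dobrushin comparison theorem.

We will see that none of these steps is needed. In section \ref{sec:low} we
draw a second signal that explains the same data. If the two signals differ at
the final time, then the two corresponding noise fields are opposite along a
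path. This is unlikely at low noise \emph{no matter how the noise fields are
coupled}. In section \ref{sec:high} we regard most observations as pure coin
tosses. These cut the final time off from the initial time, so that an
estimator that uses $X_0$ can be turned into one that does not.

Both arguments have close relatives. The first is a Peierls argument in the
style of Dennis, Kitaev, Landahl and Preskill \cite{DKLP02}, with the
Nishimori identity \cite{Nis81,Iba99} taking the place of their decoder. The
second uses the erasure coupling as in Abbe, Massouli\'e, Montanari, Sly and
Srivastava \cite{AMMSS18}, and was suggested by the information percolation
bound of Polyanskiy and Wu \cite{PW19}. Section \ref{sec:disc} explains what
is borrowed from these works and which of their steps are eliminated. No
result from any of them is used in the proof.

\section{The phase transition}

\subsection{Model and result}

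Let $X_k^v$, $k,v\in\mathbb{Z}$, be independent uniform random signs, so that
$X_k=(X_k^v)_{v\in\mathbb{Z}}$ has the uniform law $\lambda$ on
$\{-1,1\}^{\mathbb{Z}}$. At time $k$ one observes
$Y_k=(\bar Y_k^v,\hat Y_k^v)_{v\in\mathbb{Z}}$, where
$$
	\bar Y_k^v=X_k^vX_{k-1}^v\bar\xi_k^v,\qquad\quad
	\hat Y_k^v=X_k^vX_k^{v+1}\hat\xi_k^v.
$$
The noise variables $\bar\xi_k^v,\hat\xi_k^v$ are random signs, independent of
each other and of the signal, that equal $-1$ with probability $p\in[0,1/2]$.
For bounded measurable $f$, put
$$
	\Delta_kf:=\EE[f(X_k)|X_0,Y_1,\ldots,Y_k]-\EE[f(X_k)|Y_1,\ldots,Y_k].
$$
The filter is \emph{stable} if $\EE|\Delta_k\mathbf{1}_A|\to0$ as $k\to\infty$
for every measurable set $A\subseteq\{-1,1\}^{\mathbb{Z}}$. The following is
\cite[Theorem 3.1]{RvH15}, with the explicit constants $p_\star=1/100$ and
$p^\star=1/3$.

\begin{thm}
\label{thm:main}
The filter is not stable if $0\le p\le 1/100$. It is stable if $1/3<p\le1/2$.
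\end{thm}

For the proof we fix $k\ge1$ and work in space-time. A \emph{site} is a point
$q=(\ell,v)$ of $\{0,\ldots,k\}\times\mathbb{Z}$, and we write
$X^q=X_\ell^v$. An \emph{edge} is a pair of nearest neighbor sites that are
not both at time $0$. Then $Y:=(Y_1,\ldots,Y_k)$ consists of exactly one
observation
$$
	Y^e=X^qX^r\xi^e
$$
for each edge $e=\{q,r\}$. We also write $X:=(X_0,\ldots,X_k)$.

\subsection{Proof of Theorem \ref{thm:main}: low noise}
\label{sec:low}

Let $p\le1/100$ and $M:=\EE[X_k^0|X_0,Y]$. Reversing all signs of $X$ does not
change $Y$, so $\EE[X_k^0|Y]=0$. Hence $\Delta_k\mathbf{1}_A=M/2$ for
$A=\{x:x^0=1\}$. As $|M|\ge M^2$, it is enough to bound $\EE[M^2]$ away from
zero uniformly in $k$.

Let $\tilde X$ be a conditionally independent copy of $X$ given $(X_0,Y)$, and
put $\sigma^q:=X^q\tilde X^q$. Then $\sigma=1$ at time $0$ almost surely, and
\begin{equation}
\label{eq:overlap}
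	\EE[M^2]=\EE[X_k^0\tilde X_k^0]=1-2\,\PP[\sigma^{(k,0)}=-1].
\end{equation}
Call an edge $\{q,r\}$ \emph{broken} if $\sigma^q\ne\sigma^r$.

\begin{lem}
\label{lem:broken}
Any $n$ given distinct edges are all broken with probability at most $5^{-n}$.
\end{lem}

\begin{proof}
Put $\tilde\xi^e:=\tilde X^q\tilde X^rY^e$ for $e=\{q,r\}$. As $(\tilde X,Y)$
has the same law as $(X,Y)$, the field $\tilde\xi$ has the same law as $\xi$.
Moreover, $e$ is broken if and only if $\tilde\xi^e=-\xi^e$. If $\Gamma$ is
the given set of edges, the probability in question is therefore
$$
	\sum_{s\in\{-1,1\}^\Gamma}\PP[\xi^\Gamma=s,\ \tilde\xi^\Gamma=-s]
	\le\sum_{s\in\{-1,1\}^\Gamma}
	\sqrt{\PP[\xi^\Gamma=s]\,\PP[\xi^\Gamma=-s]}
	=2^n\{p(1-p)\}^{n/2}
$$
by the Cauchy--Schwarz inequality, and $2\sqrt{p(1-p)}\le1/5$.
\end{proof}

To find broken edges, we form the following finite graph. Its nodes are the
$k^2$ unit cells of the square $[0,k]^2$, a node $a$ for the region beyond the
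side $v=0$, and a node $b$ for the region beyond the sides $\ell=k$ and $v=k$.
Each edge in the square is crossed by one \emph{link}, which joins the two
nodes that the edge separates. A link is called broken if its edge is broken.
In the figure, $k=5$, the sites with $\sigma=-1$ are black, and the broken
links form a path from $a$ to $b$.
\begin{center}
\begin{tikzpicture}[scale=.6]
\foreach \y in {0,...,5} {\draw[black!30] (0,\y)--(5,\y);}
\foreach \x in {1,...,5} {\draw[black!30] (\x,0)--(\x,5);}
\foreach \x in {0,...,5} {\foreach \y in {0,...,5}
	{\filldraw[fill=white] (\x,\y) circle (.11);}}
\foreach \x/\y in {3/0,4/0,5/0,2/1,3/1,4/1,5/1,4/2,5/2}
	{\filldraw (\x,\y) circle (.11);}
\draw[very thick] (2.5,-.7)--(2.5,.5)--(1.5,.5)--(1.5,1.5)--(3.5,1.5)
	--(3.5,2.5)--(5.7,2.5);
\node[below] at (2.5,-.7) {$a$};
\node[right] at (5.7,2.5) {$b$};
\node[below] at (0,-.1) {$\scriptstyle(0,0)$};
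\node[below] at (5,-.1) {$\scriptstyle(k,0)$};
\node[above] at (0,5.1) {$\scriptstyle(0,k)$};
\node[above] at (5,5.1) {$\scriptstyle(k,k)$};
\end{tikzpicture}
\end{center}

\begin{prop}
We have $\EE[M^2]\ge2/5$ for every $k\ge1$.
\end{prop}

\begin{proof}
Suppose that $\sigma^{(k,0)}=-1$. Then $\sigma$ changes sign an odd number of
times along the side $v=0$, so $a$ meets an odd number of broken links. Each
cell meets an even number, since $\sigma$ changes sign an even number of times
around the cell and is constant at time $0$. Every component of a finite graph
has an even number of nodes of odd degree. Hence there is a self-avoiding path
of broken links from $a$ to $b$.

The first link of this path crosses the edge $\{(k-j,0),(k-j+1,0)\}$ for some
$1\le j\le k$. It takes at least $j$ further links to cross the side $\ell=k$,
and at least $k\ge j$ to cross the side $v=k$. We keep only the first $j+1$
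links. Given $j$, there are at most $3^j$ possibilities for them, so
Lemma \ref{lem:broken} yields
$$
	\PP[\sigma^{(k,0)}=-1]\le\sum_{j\ge1}3^j\,5^{-j-1}=\frac{3}{10}.
$$
The claim now follows from \eqref{eq:overlap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: high noise}
\label{sec:high}

The random variable $\Delta_kf$ is an orthogonal projection of $f(X_k)$, so
$\|\Delta_kf\|_2\le\|f\|_{L^2(\lambda)}$ for all $k$. As functions of finitely
many coordinates are dense in $L^2(\lambda)$, it is enough to prove
$\|\Delta_kf\|_2\to0$ for these. Stability for $p>1/3$ is thus a consequence
of the next bound.

\begin{prop}
\label{prop:high}
If $f(x)$ depends only on $x^{-m},\ldots,x^m$, then for every $k\ge1$
$$
	\EE[(\Delta_kf)^2]\le(2m+1)\,(3-6p)^k\,\mathrm{Var}_\lambda(f).
$$
\end{prop}

\begin{proof}
Let $Z:=f(X_k)$, and consider the mean square errors
$$
	\varepsilon:=\EE[(Z-\EE[Z|Y])^2],\qquad\quad
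	\varepsilon_0:=\EE[(Z-\EE[Z|X_0,Y])^2].
$$
Then $\EE[(\Delta_kf)^2]=\varepsilon-\varepsilon_0$, so we need a lower bound
on $\varepsilon_0$.

We may generate the observations as follows. Each edge is declared \emph{open}
with probability $1-2p$ and is given a uniform random sign, its \emph{coin},
all independently of each other and of $X$. We let $Y^e=X^qX^r$ if $e=\{q,r\}$
is open, and let $Y^e$ be the coin of $e$ otherwise. Each observation is then
wrong independently with probability $p$, as required.

Let $B:=\{k\}\times\{-m,\ldots,m\}$, and let $\Lambda$ be the set of sites at
graph distance less than $k$ from $B$. It is finite and contains no site at
time $0$. Let $D$ be the set of sites whose open cluster is contained in
$\Lambda$. If $B\not\subseteq D$, then an open self-avoiding path of $k$ edges
starts in $B$. Sites at time $k$ have only three neighbors, so
\begin{equation}
\label{eq:perc}
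	\PP[B\not\subseteq D]\le(2m+1)\,3^k(1-2p)^k.
\end{equation}

Now fix a set $S$ with $B\subseteq S\subseteq\Lambda$, and put
$Y^S:=(Y^e)_{e\subseteq S}$. Let $W$ consist of the variables $X^q$ for
$q\notin S$ and the states and coins of the edges $e\not\subseteq S$. Then $W$
is independent of $(Z,Y^S)$. The event $\{D=S\}$ is determined by $W$: it says
that no open edge leaves $S$, and that each site of $\Lambda\setminus S$ is
joined to the complement of $\Lambda$ by an open path avoiding $S$. On this
event the edges leaving $S$ report their coins, so $X_0$ and all $Y^e$ with
$e\not\subseteq S$ can be read from $W$. Thus there is a measurable function
$g$ such that
$$
	\EE[Z|X_0,Y]=g(Y^S,W)\quad\mbox{on }\{D=S\}.
$$
For each fixed $w$, the estimator $g(Y^S,w)$ is a function of $Y$ alone, so
its mean square error is at least $\varepsilon$. Conditioning on $W$, we
obtain
$$
	\EE[(Z-\EE[Z|X_0,Y])^2\,\mathbf{1}_{D=S}]\ge\varepsilon\,\PP[D=S].
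$$
Summing over $S$ gives $\varepsilon_0\ge\varepsilon\,\PP[B\subseteq D]$, that
is, $\varepsilon-\varepsilon_0\le\varepsilon\,\PP[B\not\subseteq D]$. We
conclude by \eqref{eq:perc} and $\varepsilon\le\mathrm{Var}_\lambda(f)$.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\begin{rem}
The same proof applies when the spatial index ranges over $\mathbb{Z}^d$ and
every space-time edge is observed. Section \ref{sec:low} looks at only one
planar square, and is unchanged. In \eqref{eq:perc} the factor $3^k$ becomes
$(2d+1)^k$, which gives stability for $p>d/(2d+1)$.
\end{rem}

\section{Discussion}
\label{sec:disc}

We know of no proof of Theorem \ref{thm:main} as a whole other than that of
\cite{RvH15}. However, the same random field appears in statistical mechanics,
coding theory and group synchronization, and methods from these areas already
shorten each half of the original proof. It is with these methods that the
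present argument should be compared.

\subsection{Peierls arguments and decoding}

The Peierls argument for the planar random bond Ising model goes back to
Horiguchi and Morita \cite{HM82}, and a multiscale alternative is given in
\cite{AMMSS18}. The closest precedent for section \ref{sec:low} is the
threshold bound for surface codes in \cite{DKLP02}. There the true error is
compared with an error of minimal weight. Minimality forces the true error to
occupy at least half of every cycle in their difference, and one sums the
Bhattacharyya weight $(2\sqrt{p(1-p)})^n$ over self-avoiding paths. The same
weight appears in the averaged Peierls estimate of \cite[Appendix C]{HT26}.
The weight and the path count in section \ref{sec:low} are borrowed from this
line of work, and the parity argument is classical. The equality in law of
$(X,Y)$ and $(\tilde X,Y)$ is the Bayesian form of the Nishimori identity
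\cite{Nis81,Iba99}.

In these Peierls arguments, a contour is shown to be unlikely by flipping
along it and comparing the weights of two configurations. This calls for a
Gibbs measure or a minimizer, a finite volume in which it is defined, and a
complete contour along which to flip. Lemma \ref{lem:broken} involves no flip.
It holds in infinite volume and for an arbitrary set of edges, which is why an
initial piece of a path is all that we had to find.

\subsection{Information percolation}

The erasure coupling is used in \cite{AMMSS18} to show that the relative sign
of two distant sites cannot be recovered, even by an observer who is told
which edges are open. This does not by itself give stability, as the
additional information changes both of the filters that are being compared.
Polyanskiy and Wu \cite[section 3]{PW19} bound the conditional mutual
information between two arbitrary sets of sites in terms of percolation with
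parameter $(1-2p)^2$; see also Abbe and Boix-Adser\`a \cite{AB20} for the case
where one set is a single site. Their bound does imply the high noise half of
Theorem \ref{thm:main}. That route consists of a reduction to finite graphs,
an induction on the number of observations driven by a strong data processing
inequality, and Pinsker's inequality, followed by the same path count and
density argument as ours.

Proposition \ref{prop:high} replaces the first three steps by a single
conditioning on the open cluster of the boundary, a device familiar from
random cluster arguments \cite{New94}. What it retains from \cite{PW19} is the
observation that discarding data works in the favorable direction. The
reduction to local functions, like the symmetry argument that opens section
\ref{sec:low}, is already present in \cite{RvH15}.

\subsection{The constants}

The estimates of \cite{RvH15}, which were not optimized, require $p<6^{-4}$ at
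low noise and $p>0.49$ at high noise, so Theorem \ref{thm:main} widens both
ranges. The heavier tools do give information beyond the theorem. The
Dobrushin method bounds $\Delta_kf$ uniformly in the observations, and the
bound of \cite{PW19}, together with the absence of percolation on
$\mathbb{Z}^2$ at density $1/2$, gives stability whenever $(1-2p)^2\le1/2$.
We have not addressed the conjecture in \cite{RvH15} that a single critical
value of $p$ separates the two regimes.

\end{document}
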